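\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{projdim}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\def\kk{k}
\def\OO{\mathcal O}
\def\pp{\mathfrak p}
\def\mm{\mathfrak m}

\begin{document}

\title[Centres of noncommutative resolutions]{Centres of noncommutative resolutions in positive characteristic}
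\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stafford and Van den Bergh asked whether the centre of a homologically homogeneous algebra in positive characteristic has rational singularities, provided that it is a direct summand of the algebra. We prove that it does, in the sense of Lipman and Teissier, and that it is moreover log terminal. The proof makes no tameness assumption and also applies in mixed characteristic. We then show that finite global dimension cannot replace homological homogeneity: in every positive characteristic and every dimension at least three, there is a normal isolated singularity which has a noncommutative resolution and is not Cohen-Macaulay. In characteristic two, these singularities arise from noncommutative quadric hypersurfaces.
\end{abstract}

\subjclass[2020]{14A22, 14B05, 16E10, 16G50, 13A50}
\keywords{Homologically homogeneous ring, noncommutative resolution, pseudo-rational singularity, log terminal singularity, noncommutative hypersurface}

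\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Lambda$ be a prime affine algebra over a field $\kk$ which is a finite module over its centre $R$. It is called {\it homologically homogeneous} if its simple modules all have the same finite projective dimension (cf. \cite{BH}). Van den Bergh's noncommutative crepant resolutions are the homologically homogeneous algebras of the form $\End_R(M)$ with $M$ reflexive (cf. \cite{vdB}). For $\kk$ algebraically closed of characteristic zero, Stafford-Van den Bergh proved that $R$ has rational singularities (cf. \cite[Theorem 1.1]{SV}). Ingalls-Yasuda then showed that $R$, together with the ramification divisor of $\Lambda$, is Kawamata log terminal (cf. \cite{IY}).

The situation changes in positive characteristic. An example in \cite[Section 5]{SV} has a Cohen-Macaulay centre which is not rational. In characteristic zero the reduced trace splits the inclusion $R\subseteq\Lambda$, and Stafford-Van den Bergh asked whether the loss of a splitting is the only obstacle (cf. \cite[Section 5]{SV}, see also \cite[Section O]{Le}).

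\begin{question}\label{q}
Let $\Lambda$ be a homologically homogeneous ring whose centre $R$ is affine over a field of characteristic $p>0$. If $R$ is a direct summand of $\Lambda$ as an $R$-module, does $R$ have rational singularities?
\end{question}

Resolutions of singularities are not known to exist in characteristic $p$. We therefore understand ``rational'' in the sense of Lipman-Teissier \cite{LT}: $R$ is {\it pseudo-rational} if it is normal and Cohen-Macaulay, and its canonical forms stay regular on every normal birational model. In characteristic zero, this is the criterion by which rationality is verified in \cite[Section 4]{SV}. We obtain an affirmative answer with a stronger conclusion (cf. Theorem \ref{thm-main}).

\begin{theorem}\label{thmA}
In the situation of Question \ref{q}, the ring $R$ is pseudo-rational and log terminal.
\end{theorem}

Log terminality is meant in the sense of de Fernex-Hacon \cite{dFH}, which is the usual one if $R$ is $\mathbb Q$-Gorenstein. We do not prove that the higher direct images of the structure sheaf of a resolution vanish; see Remark \ref{rem-res}.

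For a direct summand of a commutative regular ring, pseudo-rationality is known in all characteristics, by tight closure and big Cohen-Macaulay algebras (cf. \cite{HM} and the references there). Frobenius splitting is not available for Question \ref{q}. Indeed, the $E_8$ singularity $z^2+x^3+y^5=0$ in characteristic $2$ is not $F$-pure, although it has finite Cohen-Macaulay type (cf. \cite{AV}) and hence a noncommutative crepant resolution. The proof in \cite{SV} does not carry over either, since it uses a cyclic cover and Boutot's theorem.

Theorem \ref{thmA} follows from a statement in which no splitting is assumed, and $R$ need not be the whole centre or contain a field (cf. Theorem \ref{thm-val}; the terminology is recalled in Section \ref{sec-pre}).

\begin{theorem}\label{thmB}
Let $R$ be an excellent normal domain with a dualizing complex and canonical module $\omega$. Let $\Lambda$ be a non-singular $R$-order of rank $r$, and set $m=(2r^2)!$. Let $v$ be a divisorial valuation over $R$, with $m$-th log discrepancy $a_m(v)$.
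\begin{itemize}
\item[(i)] For each $\varphi\in\Hom_R(\Lambda,\omega)$, the form $\varphi(1)$ is regular along $v$.
\item[(ii)] For each $\varphi\in\Hom_R(\Lambda,R)$, one has $v(\varphi(1))+a_m(v)>0$.
\end{itemize}
\end{theorem}

Our proof has a parallel in the work of He-Ye \cite{HY}. To study a module over a resolution, they show by a depth argument that it is projective, and then identify it modulo torsion (cf. \cite[Theorems 1.7 and 2.3]{HY}). We apply a standard depth argument to the canonical bimodule of $\Lambda$. This allows us to take traces, with coefficients in that bimodule, on the cohomology of a birational model of $R$. The traces are then computed modulo torsion.

He-Ye also separate regular resolutions from {\it pre-resolutions}, where regularity is relaxed to a condition on the global dimension. For commutative $R$, Dao-Iyama-Takahashi-Vial call $\End_R(M)$ a {\it noncommutative resolution} if $M$ is finitely generated and faithful and $\gldim\End_R(M)<\infty$. They asked when this forces $R$ to have rational singularities (cf. \cite[Question 3.1]{DITV}). They showed that it does for excellent henselian normal surface singularities with algebraically closed residue field, in any characteristic. We show that in higher dimensions even the Cohen-Macaulay property fails (cf. Theorems \ref{thm-perm} and \ref{thm-iso}). In characteristic two, the resolutions in Theorem \ref{thm-iso} are analogues of the pre-resolutions of noncommutative quadric hypersurfaces in \cite[Sections 4 and 5]{HY}.

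\begin{theorem}\label{thmC}
Let $\kk$ be a field of characteristic $p>0$ and $S=\kk[x_1,\dots,x_n]$. Let $R$ be one of the following rings:
\begin{itemize}
\item[(i)] $S^G$, where $G$ is a group of permutations of the variables with cyclic Sylow $p$-subgroups and no transpositions;
\item[(ii)] the kernel of the derivation $\sum_i x_i^2\,\partial/\partial x_i$ on $S$, where $n\ge3$.
\end{itemize}
Then there is a reflexive $R$-module $M$, having $R$ as a direct summand, such that $\gldim\End_R(M)\le n+2$. In case {\rm(ii)}, $R$ is a normal isolated singularity of dimension $n$ and depth $2$.
\end{theorem}

Here $R$ is the centre and a direct summand of $\End_R(M)$. So Theorem \ref{thmA} is false for algebras which merely have finite global dimension. Case (i) includes Bertin's factorial ring which is not Cohen-Macaulay. The smallest instance of case (ii) is written out in the last section.

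\section{Preliminaries}\label{sec-pre}

In this section and the next, $R$ is an excellent normal domain with fraction field $K$ and a dualizing complex $D$. Any normal affine domain over a field is of this kind. We refer to \cite{Ha} for duality theory.

We shift $D$ so that $D\otimes_RK$ lies in degree $0$, and fix an isomorphism $D\otimes_RK\cong K$. Then $H^i(D)=0$ for $i<0$, and $\omega:=H^0(D)$ is a divisorial fractional ideal of $R$. Its reflexive powers are denoted by $\omega^{(j)}\subseteq K$, $j\in\mathbb Z$.

A finitely generated $R$-module $N$ is {\it maximal Cohen-Macaulay} (MCM) if $N_\pp$ has depth at least $\dim R_\pp$ for all primes $\pp$. For such $N$, the complex $\mathbf R\Hom_R(N,D)$ is concentrated in degree $0$. Hence $(-)^\dagger=\Hom_R(-,\omega)$ is a duality on MCM modules. This does not require $R$ to be Cohen-Macaulay.

By a {\it model} we mean a proper birational morphism $\pi\colon Y\to\Spec R$ with $Y$ normal and integral. The sheaf $\omega_Y=\mathcal H^0(\pi^!D)$ is reflexive of rank one. The trace map $\mathbf R\pi_*\pi^!D\to D$ identifies its generic stalk with $K$, and under this identification $H^0(Y,\omega_Y)\subseteq\omega$.

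A {\it divisorial valuation over $R$} is the normalized valuation $v$ of the local ring $V$ of a model at a point of codimension one. Let $\omega_V\subseteq K$ be the stalk of $\omega_Y$ at that point. Choose $\eta\in K$ with a simple pole as a form, that is,
$$\mm_V\,\eta=\omega_V.$$
For $m\ge1$, the {\it $m$-th log discrepancy} of $v$ is
$$a_m(v)=-\frac1m\min\{v(s\eta^m)\mid s\in\omega^{(-m)}\}.$$
If $\omega^{(m)}$ is invertible, this is the ordinary log discrepancy.

\begin{definition}\label{def-sing}
(i) (cf. \cite{LT}) $R$ is {\it pseudo-rational} if it is Cohen-Macaulay and $H^0(Y,\omega_Y)=\omega$ for every model $Y$. Since $\omega_Y$ is reflexive, the second condition says that $\omega\subseteq\omega_V$ for every divisorial valuation over $R$.

(ii) (cf. \cite[Section 7]{dFH}) $R$ is {\it log terminal} if there is an $m\ge1$ such that $a_m(v)>0$ for every divisorial valuation $v$ over $R$.
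\end{definition}

\begin{definition}
A nonzero module-finite $R$-algebra $\Lambda$ is a {\it non-singular $R$-order} if it is MCM over $R$ and $\gldim\Lambda_\pp=\dim R_\pp$ for all primes $\pp$ of $R$.
\end{definition}

Let $\Lambda$ be a homologically homogeneous algebra as in the introduction, over a field of any characteristic. Then its centre is a normal affine domain, over which $\Lambda$ is a non-singular order (cf. \cite[Theorems 2.5, 3.5 and 6.1]{BH}, see also \cite[Section 2]{DFI}). Primeness is no restriction, since in general such an algebra is a finite product of prime ones (cf. \cite[Theorem 5.3]{BH}).

\begin{setup}\label{setup1}
Let $\Lambda$ be a non-singular $R$-order of rank $r$. Then $\Lambda$ has finite global dimension and embeds in the semisimple $K$-algebra $A=\Lambda\otimes_RK$. A finite dimensional semisimple algebra is symmetric, so we may fix a $K$-linear map $\tau\colon A\to K$ such that the form $(a,b)\mapsto\tau(ab)$ is symmetric and nondegenerate. If $A$ is central simple over $K$, we take the reduced trace. Set
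$$\Omega=\{a\in A\mid \tau(a\Lambda)\subseteq\omega\},\qquad \Omega^{-1}=\{a\in A\mid \Omega a\subseteq\Lambda\}.$$
The map $a\mapsto\tau(a\,\cdot)$ is an isomorphism of $\Lambda$-bimodules $\Omega\cong\Lambda^\dagger$.
\end{setup}

The next lemma is well known (compare \cite[Section 2]{SV}). We give a proof, since neither the characteristic nor the depth of $R$ is restricted here.

\begin{lemma}\label{lem-inv}
Keep Setup \ref{setup1}.
\begin{itemize}
\item[(i)] A left or right $\Lambda$-module which is MCM over $R$ is projective.
\item[(ii)] $\Omega$ is finitely generated projective on both sides, and $\Omega\,\Omega^{-1}=\Omega^{-1}\Omega=\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $(R,\mm)$ is local of dimension $d$. Let $N\neq0$ be a finitely generated $\Lambda$-module with $\pdim N=s$, so that $\Ext^s_\Lambda(N,\Lambda)\neq0$. If $x\in\mm$ is regular on $N$, then
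$$\Ext^{s+1}_\Lambda(N/xN,\Lambda)\cong\Ext^s_\Lambda(N,\Lambda)/x\Ext^s_\Lambda(N,\Lambda)\neq0,$$
and $\pdim N/xN=s+1$. If $N$ is MCM, we can repeat this $d$ times. Then $s+d\le\gldim\Lambda=d$, so $s=0$.

(ii) By (i), $(-)^\dagger$ is a duality between finitely generated projective left and right $\Lambda$-modules. Hence $\Omega$ is projective on both sides, and its endomorphisms as a left module are the right multiplications by elements of $\Lambda$. The right module $\Omega$ is a summand of a free module. Dualizing, we see that the left module $\Lambda$ is a summand of a direct sum of copies of $\Omega$.

The left module maps $\Omega\to\Lambda$ are the right multiplications by elements of $\Omega^{-1}$. So $\Omega\,\Omega^{-1}=\Lambda$, and the dual basis lemma gives $1\in\Omega^{-1}\Omega$. Right multiplication by $\Omega^{-1}\Omega$ preserves $\Omega$, so $\Omega^{-1}\Omega$ is an ideal of $\Lambda$. It therefore equals $\Lambda$.
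\end{proof}

We need the trace of Hattori and Stallings \cite{Hat,St} with coefficients in a bimodule. Let $N$ be a $\Lambda$-subbimodule of $A$, and let $Q$ be a finitely generated projective left $\Lambda$-module. The map
$$\Hom_\Lambda(Q,\Lambda)\otimes_\Lambda N\otimes_\Lambda Q\longrightarrow\Hom_\Lambda(Q,N\otimes_\Lambda Q),\quad g\otimes w\otimes q\mapsto[x\mapsto g(x)w\otimes q],$$
is bijective. Since $\tau$ is symmetric, the rule $g\otimes w\otimes q\mapsto\tau(w\,g(q))$ defines an $R$-linear map
$$\tr\colon\Hom_\Lambda(Q,N\otimes_\Lambda Q)\longrightarrow\tau(N).$$
For a bounded complex $P$ of such modules and a map $f=(f^i)\colon P\to N\otimes_\Lambda P$ of degree $0$, put $\str(f)=\sum_i(-1)^i\tr(f^i)$. Put $\str(f)=0$ in all other degrees. The same definitions apply over $A$, and they commute with $-\otimes_RK$.

\begin{lemma}\label{lem-tr}
The map $\str\colon\Hom^\bullet_\Lambda(P,N\otimes_\Lambda P)\to\tau(N)$ is a morphism of complexes of $R$-modules. The induced map on $H^0$ is invariant under homotopy equivalences of $P$.
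\end{lemma}

\begin{proof}
For $\alpha\colon Q\to Q'$ and $\beta\colon Q'\to N\otimes_\Lambda Q$ we have $\tr(\beta\alpha)=\tr((1\otimes\alpha)\beta)$. Indeed, for $\beta=g\otimes w\otimes q$ both sides equal $\tau(w\,g(\alpha q))$. Applied to the differentials of $P$, this shows that $\str$ vanishes on boundaries. If $\alpha\colon P\to P'$ has homotopy inverse $\alpha'$ and $f$ is a chain map, it gives $\str((1\otimes\alpha)f\alpha')=\str(f\alpha'\alpha)=\str(f)$.
\end{proof}

\section{Centres of non-singular orders}

In this section we keep Setup \ref{setup1} and answer Question \ref{q}. Both parts of Theorem \ref{thmB} come from the following regularity criterion, applied to two different lattices. The idea of testing singularities by maps out of the cohomology of a model goes back to Kov\'acs \cite{Ko}.

\begin{proposition}\label{prop-key}
Let $V$ be the ring of a divisorial valuation over $R$. Let $E\subseteq A$ be a finitely generated $V$-submodule with $KE=A$ and $\Lambda E\subseteq E$. If $a\in A$ satisfies $Ea\subseteq\Omega E$, then $\tau(a)\in\omega_V$.
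\end{proposition}

\begin{proof}
Write $V=\OO_{Y,y}$ for a model $\pi\colon Y\to\Spec R$, and let $e_1,\dots,e_l$ generate $E$ over $V$. Then $\mathcal E=\sum_i\OO_Y\Lambda e_i$ is a coherent subsheaf of the constant sheaf $A$. It is stable under left multiplication by $\Lambda$, and $\mathcal E_y=E$. As $\Omega$ is a projective right module, multiplication identifies $\Omega\otimes_\Lambda\mathcal E$ with the subsheaf $\Omega\mathcal E$ of $A$.

Let $\mathcal I\subseteq\OO_Y$ be the annihilator of the coherent sheaf $(\mathcal Ea+\Omega\mathcal E)/\Omega\mathcal E$. By hypothesis, $\mathcal I_y=V$. We have a $\Lambda$-linear pairing
\begin{equation}\label{pair}
\mathcal I\otimes_{\OO_Y}\mathcal E\longrightarrow\Omega\otimes_\Lambda\mathcal E,\qquad f\otimes e\mapsto fea.
\end{equation}

Fix a finite ordered cover of $Y$ by nonempty affine open sets, and write $C(-)$ for the \v Cech complex. The cup product associated with (\ref{pair}) is a morphism of complexes of $R$-modules
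$$C(\mathcal I)\longrightarrow\Hom^\bullet_\Lambda(C(\mathcal E),\Omega\otimes_\Lambda C(\mathcal E)).$$
Since $\pi$ is proper, the bounded complex $C(\mathcal E)$ has finitely generated cohomology. Since $\gldim\Lambda<\infty$, there is a quasi-isomorphism $P\to C(\mathcal E)$, where $P$ is a bounded complex of finitely generated projective $\Lambda$-modules. We obtain
$$C(\mathcal I)\longrightarrow\Hom^\bullet_\Lambda(P,\Omega\otimes_\Lambda C(\mathcal E))\overset{\simeq}\longleftarrow\Hom^\bullet_\Lambda(P,\Omega\otimes_\Lambda P)\overset{\str}\longrightarrow\omega.$$
The middle arrow is a quasi-isomorphism because $\Omega$ is flat on the right. The last arrow is given by Lemma \ref{lem-tr} and the inclusion $\tau(\Omega)\subseteq\omega$. Composing with $\omega\to D$, we get a morphism
$$\theta\colon\mathbf R\pi_*\mathcal I\longrightarrow D$$
in the derived category of $R$.

We compute $\theta$ modulo torsion. The generic fibre of $\pi$ is $\Spec K$, so the constant cochains give quasi-isomorphisms $K\to C(\mathcal I)\otimes_RK$ and $A\to C(\mathcal E)\otimes_RK$. The constant cochain $1$ acts on $C(\mathcal E)\otimes_RK$ as right multiplication by $a$. The complex $P\otimes_RK$ is homotopy equivalent to $A$, and right multiplication by $a$ on the free left module $A$ has trace $\tau(a)$. By Lemma \ref{lem-tr}, $\theta\otimes_RK\colon K\to K$ is multiplication by $\tau(a)$.

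By Grothendieck duality, there is a morphism $\psi\colon\mathcal I\to\pi^!D$ such that $\theta$ is the composite of $\mathbf R\pi_*\psi$ with the trace map of $\pi$. Hence $\mathcal H^0(\psi)\colon\mathcal I\to\omega_Y$ is multiplication by $\tau(a)$ at the generic point. Both sheaves are torsion-free, so $\tau(a)\mathcal I\subseteq\omega_Y$. Taking stalks at $y$ gives $\tau(a)\in\omega_V$.
\end{proof}

To construct the second lattice we use two classical results (cf. \cite[Sections 1.4 and 4.2]{Ro}). By the Amitsur-Levitzki theorem, $M_r(K)$ satisfies the standard identity of degree $2r$. Shirshov's theorem concerns an algebra over a commutative ring $V$ which has finitely many generators and satisfies a monic multilinear identity of degree $N$. It says that such an algebra is a finite $V$-module if all words of length at most $N$ in the generators are integral over $V$.

\begin{lemma}\label{lem-lattice}
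Let $V$ be the ring of a divisorial valuation over $R$, and let $m=(2r^2)!$. Suppose that $c\in A$ and $\xi\in K$ satisfy $c\,\omega\subseteq\Omega$ and $\omega^{(-m)}\xi^m\subseteq V$. Then
$$E=\sum_{j\ge0}V\,\Omega^{-j}(c\xi)^j$$
is a finitely generated $V$-module, where $\Omega^{-j}=(\Omega^{-1})^j$ and $\Omega^0=\Lambda$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_s$ generate $\Omega^{-1}$ over $R$. Define $T_i\in\End_K(A)\cong M_r(K)$ by $T_i(b)=u_ibc$. Let $T$ be a word of length $j\ge1$ in $T_1,\dots,T_s$, with characteristic polynomial
$$z^r+\sigma_1(T)z^{r-1}+\cdots+\sigma_r(T).$$

Let $\pp$ be a prime of $R$ of height one, and write $\omega_\pp=gR_\pp$. Then $cg\in\Omega_\pp$, and Lemma \ref{lem-inv} gives
$$gT_i(\Lambda_\pp)\subseteq\Omega^{-1}_\pp\Lambda_\pp\Omega_\pp=\Lambda_\pp.$$
So $g^jT$ preserves the free $R_\pp$-module $\Lambda_\pp$, and $g^{jl}\sigma_l(T)\in R_\pp$ for $1\le l\le r$. As $\pp$ is arbitrary, $\sigma_l(T)\in\omega^{(-jl)}$.

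Now assume $j\le2r$. Then $jl$ divides $m$, and
$$\sigma_l(\xi^jT)^{m/jl}=\sigma_l(T)^{m/jl}\,\xi^m\in\omega^{(-m)}\xi^m\subseteq V.$$
Hence $\sigma_l(\xi^jT)\in V$ for all $l$, and $\xi^jT$ is integral over $V$. By the two theorems recalled above, the unital $V$-subalgebra $B$ of $\End_K(A)$ generated by $\xi T_1,\dots,\xi T_s$ is a finite $V$-module. Finally, $E$ is spanned by the elements $\beta(\lambda)$ with $\beta\in B$ and $\lambda\in\Lambda$, so it is finitely generated too.
\end{proof}

\begin{theorem}\label{thm-val}
Keep Setup \ref{setup1}, and set $m=(2r^2)!$. Let $v$ be a divisorial valuation over $R$ with ring $V$.
\begin{itemize}
\item[(i)] If $\varphi\in\Hom_R(\Lambda,\omega)$, then $\varphi(1)\in\omega_V$.
\item[(ii)] If $\varphi\in\Hom_R(\Lambda,R)$, then $v(\varphi(1))+a_m(v)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Write $\varphi=\tau(a\,\cdot)$ with $a\in\Omega$. The lattice $E=V\Lambda$ satisfies $Ea\subseteq V\Omega=\Omega E$. By Proposition \ref{prop-key}, $\varphi(1)=\tau(a)\in\omega_V$.

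(ii) Write $\varphi=\tau(c\,\cdot)$ with $c\in A$. Since $\tau(c\Lambda)\subseteq R$, we have $c\,\omega\subseteq\Omega$. Put $f=\varphi(1)=\tau(c)$; we may assume $f\neq0$. Suppose that $v(f)+a_m(v)\le0$. Take $\eta\in K$ with $\mm_V\eta=\omega_V$, and set $\xi=\eta/f$. For every $s\in\omega^{(-m)}$,
$$v(s\xi^m)\ge-m\,a_m(v)-m\,v(f)\ge0.$$
Hence the $V$-module $E$ of Lemma \ref{lem-lattice} is finitely generated. It contains $\Lambda$ and is stable under left multiplication by $\Lambda$. By construction $\Omega^{-1}E\,c\xi\subseteq E$. Multiplying on the left by $\Omega$, we get $E\,c\xi\subseteq\Omega E$. Proposition \ref{prop-key} now yields
$$\eta=f\xi=\tau(c\xi)\in\omega_V=\mm_V\eta,$$
a contradiction.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{thm-main}
Let $R$ be an excellent normal domain with a dualizing complex. Assume that $R$ is an $R$-module direct summand of a non-singular $R$-order $\Lambda$. Then $R$ is pseudo-rational and log terminal. In particular, this holds for the centre of a homologically homogeneous algebra over any field, if the centre is a direct summand.
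\end{theorem}

\begin{proof}
Being a summand of an MCM module, $R$ is Cohen-Macaulay. Choose an $R$-linear map $\rho\colon\Lambda\to R$ and an element $\lambda\in\Lambda$ with $\rho(\lambda)=1$. Then $\varphi=\rho(\lambda\,\cdot)$ satisfies $\varphi(1)=1$.

Let $v$ be a divisorial valuation over $R$ with ring $V$. For $w\in\omega$, Theorem \ref{thm-val}(i) applied to $w\varphi$ gives $w\in\omega_V$. So $R$ is pseudo-rational. Theorem \ref{thm-val}(ii) applied to $\varphi$ gives $a_m(v)>0$, where $m$ does not depend on $v$. So $R$ is log terminal.
\end{proof}

For noncommutative crepant resolutions the splitting is automatic.

\begin{corollary}
Keep Setup \ref{setup1}. Assume that $A$ is central simple over $K$, and that its Schur index $e$ is invertible in $R$. Then $R$ is a direct summand of $\Lambda$, so Theorem \ref{thm-main} applies. In particular, if $R$ has a noncommutative crepant resolution, then $R$ is log terminal, whatever its characteristic.
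\end{corollary}

\begin{proof}
Here $\tau$ is the reduced trace, and $\tau(\Lambda)\subseteq R$ because $R$ is normal. Let $\epsilon$ be a primitive idempotent of $A$, so that $\tau(\epsilon)=e$. Let $P$ be a finite resolution of $\Lambda\epsilon$ by finitely generated projective modules. Then $\str(\mathrm{id}_P)\in\tau(\Lambda)$. Since $P\otimes_RK$ is homotopy equivalent to $A\epsilon$, Lemma \ref{lem-tr} gives $\str(\mathrm{id}_P)=\tau(\epsilon)=e$. So $\tau\colon\Lambda\to R$ is surjective, and hence splits. If $\Lambda=\End_R(M)$, then $e=1$.
\end{proof}

\begin{remark}\label{rem-res}
(1) In Question \ref{q} the splitting need not come from the reduced trace. For example, let $\Lambda$ be connected graded with PI degree divisible by $p$. Then $\tau(\Lambda)$ lies in the irrelevant ideal of $R$. This is why the traces in Proposition \ref{prop-key} have coefficients in $\Omega$ rather than in $\Lambda$. The lattice of Lemma \ref{lem-lattice} plays the part of the canonical cover used in \cite{SV,IY}.

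(2) If $R$ has a resolution $Y$, one may also ask whether $H^i(Y,\OO_Y)=0$ for $i>0$. In dimension two this is equivalent to pseudo-rationality (cf. \cite{LT}). For $\mathbb Q$-Gorenstein threefolds it follows from Theorem \ref{thm-main} and the result of the preprint \cite{BKR} that Cohen-Macaulay klt threefolds have this vanishing property. We do not know whether it holds in general under the hypotheses of Theorem \ref{thm-main}.
\end{remark}

\section{Endomorphism rings over smash products}

We turn to algebras of finite global dimension which are not homologically homogeneous. The smash product of a wild action has infinite global dimension. Much as in \cite[Theorem 3.6]{HY}, we treat it as a noncommutative singularity and resolve it by the endomorphism ring of a sum of MCM modules. We then descend to the ring of invariants.

\begin{setup}\label{setup2}
Let $\kk$ be a field of characteristic $p>0$, and write $\otimes$ for $\otimes_\kk$. Let $H$ be either $\kk[t]/(t^p)$ with $t$ primitive, or the group algebra of a finite group with cyclic Sylow $p$-subgroups. Then $H$ has only finitely many indecomposable finite dimensional modules (cf. \cite{Hi}), and every $H$-module is a direct sum of these (cf. \cite{RT}). Let $W$ be the direct sum of one copy of each.

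Let $H$ act on the algebra $S=\kk[x_1,\dots,x_n]$. Put $\Gamma=S\#H$ and $R=S^H$. Then $R$ is a normal affine domain and $S$ is finite over $R$. Let $L_1=S,L_2,\dots,L_s$ be left $\Gamma$-modules which are free of rank one over $S$, and write $L_i^{-1}=\Hom_S(L_i,S)$. Set
$$X=\bigoplus_{i=1}^sL_i\otimes W,\qquad M=X^H.$$
\end{setup}

We identify $\Gamma$-modules with $H$-equivariant $S$-modules, and $H$ acts diagonally on all tensor products. The class of summands of arbitrary direct sums of copies of $X$ is denoted by $\Add X$.

\begin{definition}\label{def-split}
A {\it split resolution of the diagonal} of length $n$ is a complex
$$C\colon\quad0\to C_n\to\cdots\to C_0\to S\to0$$
of $H$-equivariant $S$-bimodules with the following properties.
\begin{itemize}
\item[(i)] Each $C_j$ is a summand of a finite direct sum of bimodules $L_i\otimes Q$, where $Q$ is an equivariant right $S$-module.
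\item[(ii)] For each $i$, the complex $L_i^{-1}\otimes_SC$ is contractible as a complex of equivariant right $S$-modules.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-gldim}
Keep Setup \ref{setup2}.
\begin{itemize}
\item[(i)] If there is a split resolution of the diagonal of length $n$, then $\End_\Gamma(X)$ has global dimension at most $n+2$.
\item[(ii)] Assume that for each prime $\pp$ of $R$ of height at most one, $(-)^H$ is an equivalence from $\Gamma_\pp$-modules to $R_\pp$-modules. Then $M$ is reflexive, $R$ is a summand of $M$, and $\End_\Gamma(X)\cong\End_R(M)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $B=\End_\Gamma(X)$, a module-finite $R$-algebra. Let $N$ be a $\Gamma$-module. The $H$-module $Q\otimes_SN$ is a direct sum of summands of $W$, so
$$(L_i\otimes Q)\otimes_SN=L_i\otimes(Q\otimes_SN)\in\Add X.$$
Hence $C_j\otimes_SN\in\Add X$, and $\Hom_\Gamma(X,C_j\otimes_SN)$ is a projective right $B$-module. By adjunction,
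$$\Hom_\Gamma(L_i\otimes W,C\otimes_SN)\cong\Hom_H(W,L_i^{-1}\otimes_SC\otimes_SN).$$
This complex is exact, because $L_i^{-1}\otimes_SC\otimes_SN$ is contractible over $H$. Therefore the right $B$-module $\Hom_\Gamma(X,N)$ has projective dimension at most $n$.

We conclude by Auslander's standard argument. A finitely generated right $B$-module $Z$ is the cokernel of a map $B^a\to B^b$, and this map is induced by some $f\colon X^a\to X^b$. Its kernel is $\Hom_\Gamma(X,\ker f)$. So $\pdim Z\le n+2$.

(ii) The ring $S$ is a reflexive $R$-module. Both $M$ and $\End_\Gamma(X)=\End_S(X)^H$ are kernels of $R$-linear maps between finitely generated free $S$-modules. Hence they are reflexive, and so is $\End_R(M)$. The restriction map $\End_\Gamma(X)\to\End_R(M)$ is bijective in codimension one by hypothesis, so it is bijective. Finally, $S=L_1\otimes\kk$ is a summand of $X$, so $R$ is a summand of $M$.
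\end{proof}

Our first application uses the method of Dold-Puppe \cite{DP} for deriving non-additive functors.

\begin{theorem}\label{thm-perm}
Let $G$ be a group of permutations of $x_1,\dots,x_n$ with cyclic Sylow $p$-subgroups and no transpositions. Let $R=S^G$ and $M=(S\otimes W)^G$. Then $M$ is a reflexive module with $R$ as a summand, and $\gldim\End_R(M)\le n+2$.
\end{theorem}

\begin{proof}
Take $H=\kk G$ and $s=1$. Each nontrivial element of $G$ fixes a subspace of codimension at least two. So $R\subseteq S$ is a Galois extension in codimension one, and the hypothesis of Proposition \ref{prop-gldim}(ii) holds by Galois descent. It remains to construct a split resolution of the diagonal.

Let $T=\kk[x]$, and consider the complex $T\otimes T\to T\otimes T$ in degrees $1$ and $0$ given by multiplication by $x\otimes1-1\otimes x$. Its augmentation to $T$ is a homotopy equivalence of right $T$-modules. Let $P_\bullet$ be the corresponding simplicial bimodule under the Dold-Kan correspondence. Then $P_j$ is a sum of $j+1$ copies of $T\otimes T$, indexed by the monotone surjections from $[j]$ to $[0]$ or $[1]$. The correspondence preserves homotopies, so $P_\bullet\to T$ is a simplicial homotopy equivalence of right $T$-modules.

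Apply the functor $(-)^{\otimes n}$ in each degree, with $G$ permuting the factors. Any functor preserves simplicial homotopies. Hence $P_\bullet^{\otimes n}\to T^{\otimes n}=S$ is a homotopy equivalence of simplicial equivariant right $S$-modules. Its augmented normalized complex $C$ therefore satisfies Definition \ref{def-split}(ii). Condition (i) holds because $C_j$ is naturally a summand of
$$P_j^{\otimes n}\cong S\otimes\big((\kk^{j+1})^{\otimes n}\otimes S\big).$$

Finally, let $j>n$. The summands of $P_j^{\otimes n}$ are indexed by $n$-tuples of monotone maps on $[j]$, each with at most one jump. For each tuple there is an $i<j$ such that none of the maps jumps between $i$ and $i+1$. The corresponding summand lies in the image of the $i$-th degeneracy. So $C_j=0$, and Proposition \ref{prop-gldim} applies.
\end{proof}

\begin{remark}
Let $n\ge4$ be a power of $p$, and let $G$ be generated by an $n$-cycle. Then $S^G$ is factorial, since $G$ has no nontrivial characters. It has depth $3$ (cf. \cite{ES}), so it is not Cohen-Macaulay. The case $n=4$ is Bertin's example \cite{Be}. By Theorem \ref{thm-perm}, all these rings have noncommutative resolutions.
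\end{remark}

\section{Noncommutative hypersurfaces}

In this section we construct isolated singularities in every characteristic $p>0$ and every dimension $n\ge3$.

\begin{setup}\label{setup3}
Let $n\ge3$, and let $\delta=\sum_ix_i^2\,\partial/\partial x_i$ act on $S=\kk[x_1,\dots,x_n]$. Since $\delta^j(x_i)=j!\,x_i^{j+1}$, the derivation $\delta^p$ is zero. So $H=\kk[t]/(t^p)$ acts on $S$, with $t$ acting as $\delta$, and
$$\Gamma=S\#H=S[t;\delta]/(t^p),\qquad R=\ker\delta.$$
For $I\subseteq\{1,\dots,n\}$, put $x_I=\prod_{i\in I}x_i$. The ideals $x_IS$ are $\delta$-stable, and we take them as the rank one modules of Setup \ref{setup2}.
\end{setup}

The Ore extension $S[t;\delta]$ is graded with all generators in degree one, and $\Gamma$ is its quotient by the central regular element $t^p$. The ring $R$ is graded and contains $x_1^p,\dots,x_n^p$. Let $\mm$ be its irrelevant ideal.

\begin{lemma}\label{lem-R}
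Keep Setup \ref{setup3}.
\begin{itemize}
\item[(i)] $R$ is regular outside $\mm$, and the hypothesis of Proposition \ref{prop-gldim}{\rm(ii)} holds.
\item[(ii)] $R_\mm$ has depth $2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R'$, $S'$ and $\Gamma'$ be obtained by inverting $x_i^p$. The element $z=-1/x_i$ satisfies $\delta z=1$. If $f\in S'$ is killed by $\delta^{j+1}$ with $j<p$, then $f-\delta^j(f)z^j/j!$ is killed by $\delta^j$. Hence $1,z,\dots,z^{p-1}$ span $S'$ over $R'$, and applying powers of $\delta$ shows that they form a basis. So $S'$ is faithfully flat over $R'$, and $R'$ is regular.

The operator $\epsilon=\sum_{j<p}(-z)^j\delta^j/j!$ fixes $1$ and kills $z,\dots,z^{p-1}$. So the operators $z^a\epsilon\,\delta^b/b!$, for $0\le a,b<p$, are the matrix units of $\End_{R'}(S')$. Thus $\Gamma'\to\End_{R'}(S')$ is a surjection between free $R'$-modules of rank $p^2$, and hence an isomorphism. Therefore $(-)^H=\Hom_{\Gamma'}(S',-)$ is a Morita equivalence. Every prime other than $\mm$ misses some $x_i^p$, so (i) follows.

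(ii) The class of $1$ in the $R$-module $S/\delta(S)$ is nonzero, since $\delta$ raises degrees. It is killed by each $x_i^p=-\delta(x_i^{p-1})$. Hence $H^0_\mm(S/\delta(S))\neq0$. As $n\ge3$, we have $H^i_\mm(S)=0$ for $i\le2$. The exact sequence
$$0\longrightarrow R\longrightarrow S\overset{\delta}\longrightarrow S\longrightarrow S/\delta(S)\longrightarrow0$$
then gives $H^0_\mm(R)=H^1_\mm(R)=0$ and $H^2_\mm(R)\cong H^0_\mm(S/\delta(S))\neq0$.
\end{proof}

The complex in the next proof comes from the standard bimodule resolution of the Kronecker algebra. We view this algebra as the endomorphism ring of Beilinson's bundle $\OO\oplus\OO(-1)$ on $\mathbb P^1$, and restrict to an affine line.

\begin{lemma}\label{lem-diag}
In Setup \ref{setup3} there is a split resolution of the diagonal of length $n$.
\end{lemma}

\begin{proof}
We begin with one variable. Let $T=\kk[x]$ and $\delta=x^2\,d/dx$. The subspaces $xT$, $x^{-1}T$ and $U=\kk\oplus\kk x^{-1}$ of $\kk[x^{\pm1}]$ are $\delta$-stable. Consider the complex of equivariant $T$-bimodules
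\begin{equation}\label{one}
0\to xT\otimes(U\otimes T)\overset{d}\longrightarrow(T\otimes T)\oplus(xT\otimes x^{-1}T)\overset{\mu}\longrightarrow T\to0,
\end{equation}
where $\mu$ is multiplication on both summands, and
$$d(f\otimes u\otimes g)=(fu\otimes g,\ -f\otimes ug).$$

View bimodules as $\kk[x,y]$-modules, with $y$ acting as $x$ on the right. The middle term is free on $e_0=1\otimes1$ and $e_1=x\otimes x^{-1}$, and $\mu(e_0)=\mu(e_1)=1$. So $\ker\mu$ is free on $e_0-e_1$ and $(x-y)e_1$. The left term is free on $x\otimes x^{-1}\otimes1$ and $x\otimes1\otimes1$. Their images are
$$e_0-e_1\qquad\text{and}\qquad xe_0-ye_1=x(e_0-e_1)+(x-y)e_1.$$
Hence (\ref{one}) is exact.

The map $g\mapsto(1\otimes g,0)$ is an equivariant right $T$-linear section of $\mu$. After applying $x^{-1}T\otimes_T-$, the map $\mu$ becomes
$$(x^{-1}T\otimes T)\oplus(T\otimes x^{-1}T)\longrightarrow x^{-1}T,$$
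and $g\mapsto(0,1\otimes g)$ is such a section. So (\ref{one}) is a split resolution of the diagonal of length one for the modules $T$ and $xT$.

Now let $C$ be the $n$-th tensor power of the two-term complex given by $d$, augmented to $T^{\otimes n}=S$, with the diagonal action of $H$. Its terms are direct sums of bimodules $x_IS\otimes Q$. The augmentation of $(x_IS)^{-1}\otimes_SC$ is a tensor product of $n$ homotopy equivalences of equivariant right $T$-modules. It is therefore a homotopy equivalence of equivariant right $S$-modules, as required.
\end{proof}

\begin{theorem}\label{thm-iso}
Keep Setup \ref{setup3}, and let
$$M=\bigoplus_{I\subseteq\{1,\dots,n\}}\ \bigoplus_{j=1}^p\ \{f\in x_IS\mid\delta^jf=0\}.$$
\begin{itemize}
\item[(i)] $M$ is a reflexive module with $R$ as a summand, and $\gldim\End_R(M)\le n+2$.
\item[(ii)] $R$ is the centre and a direct summand of the prime algebra $\End_R(M)$.
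\item[(iii)] $R$ is a normal isolated singularity of dimension $n$ and depth $2$. In particular, it is not pseudo-rational.
\end{itemize}
\end{theorem}

\begin{proof}
The indecomposable $H$-modules are the self-dual modules $J_j=\kk[t]/(t^j)$, $1\le j\le p$. Hence $(x_IS\otimes J_j)^H\cong\Hom_H(J_j,x_IS)$ is the kernel of $\delta^j$ on $x_IS$, and $M\cong X^H$. Now (i) follows from Proposition \ref{prop-gldim} and Lemmas \ref{lem-R} and \ref{lem-diag}.

The algebra $\End_R(M)$ is an order in a matrix algebra over the fraction field of the normal domain $R$. So it is prime with centre $R$. Projection onto the corner $\End_R(R)$ splits the inclusion of $R$. This proves (ii), and (iii) is Lemma \ref{lem-R}.
\end{proof}

\begin{remark}
A resolution $Y\to\Spec R$ for which $\OO_Y$ and $\omega_Y$ both have no higher cohomology would make $R$ Cohen-Macaulay, by duality. So the rings above are not rational in that sense either. The definition recalled in \cite[Section 3]{DITV} asks only for the vanishing for $\OO_Y$, and we do not claim that this weaker condition fails.
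\end{remark}

\section{An example}

Let $p=2$ and $n=3$ in Setup \ref{setup3}. Then $S[t;\delta]$ is generated by $x_1,x_2,x_3,t$ with the relations
$$x_ix_j=x_jx_i,\qquad tx_i+x_it=x_i^2.$$
It is a quantum polynomial algebra of global dimension $4$, and $\Gamma=S[t;\delta]/(t^2)$ is a noncommutative quadric hypersurface.

For $I\subseteq\{1,2,3\}$, put $\ell_I=\sum_{i\in I}x_i$ and $u_I=t+\ell_I$. Then
$$u_I^2=\delta(\ell_I)+\ell_I^2=0,\qquad\delta(x_I)=\ell_Ix_I.$$
Since $\Gamma=S\oplus Su_I$, we get $\Gamma u_I=Su_I$ and $\Gamma/\Gamma u_I\cong x_IS$. Also, $x_IS\otimes H$ is the free $\Gamma$-module on $x_I\otimes1$. So $\End_\Gamma(X)$ is Morita equivalent to
$$B=\End_\Gamma\Big(\Gamma\oplus\bigoplus_I\Gamma/\Gamma u_I\Big).$$
This algebra has the same shape as the pre-resolution computed over $\mathbb C$ in \cite[Section 5]{HY}, where the nonfree summands are likewise cut out by linear elements of square zero.

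The invariants of $\Gamma$ form an $R$-module isomorphic to $S$. Those of $\Gamma/\Gamma u_I$ form the rank one module
$$M_I=\{f\in S\mid\delta f=\ell_If\},$$
with $M_\emptyset=R$. By Proposition \ref{prop-gldim}(ii),
$$B\cong\End_R\Big(S\oplus\bigoplus_IM_I\Big).$$
Thus a reflexive module of rank $10$ gives a noncommutative resolution of the three-dimensional ring $R$, which is not Cohen-Macaulay.

\begin{thebibliography}{DITV}

\bibitem[AV]{AV} M. Artin and J.-L. Verdier, {\it Reflexive modules over rational double points}, Math. Ann. 270 (1985).

\bibitem[BKR]{BKR} J. Baudin, T. Kawakami and L. R\"osler, {\it On Grauert-Riemenschneider vanishing for Cohen-Macaulay schemes of klt type}, preprint, 2025.

\bibitem[Be]{Be} M.-J. Bertin, {\it Anneaux d'invariants d'anneaux de polyn\^omes, en caract\'eristique $p$}, C. R. Acad. Sci. Paris 264 (1967).

\bibitem[BH]{BH} K. A. Brown and C. R. Hajarnavis, {\it Homologically homogeneous rings}, Trans. Amer. Math. Soc. 281 (1984).

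\bibitem[DFI]{DFI} H. Dao, E. Faber and C. Ingalls, {\it Noncommutative (crepant) desingularizations and the global spectrum of commutative rings}, Algebr. Represent. Theory 18 (2015).

\bibitem[DITV]{DITV} H. Dao, O. Iyama, R. Takahashi and C. Vial, {\it Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. 9 (2015).

\bibitem[dFH]{dFH} T. de Fernex and C. D. Hacon, {\it Singularities on normal varieties}, Compos. Math. 145 (2009).

\bibitem[DP]{DP} A. Dold and D. Puppe, {\it Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).

\bibitem[ES]{ES} G. Ellingsrud and T. Skjelbred, {\it Profondeur d'anneaux d'invariants en caract\'eristique $p$}, Compos. Math. 41 (1980).

\bibitem[Ha]{Ha} R. Hartshorne, {\it Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[Hat]{Hat} A. Hattori, {\it Rank element of a projective module}, Nagoya Math. J. 25 (1965).

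\bibitem[HY]{HY} J.-W. He and Y. Ye, {\it Pre-resolutions of noncommutative isolated singularities}, arXiv preprint, 2020.

\bibitem[HM]{HM} R. Heitmann and L. Ma, {\it Big Cohen-Macaulay algebras and the vanishing conjecture for maps of Tor in mixed characteristic}, Algebra Number Theory 12 (2018).

\bibitem[Hi]{Hi} D. G. Higman, {\it Indecomposable representations at characteristic $p$}, Duke Math. J. 21 (1954).

\bibitem[IY]{IY} C. Ingalls and T. Yasuda, {\it Log centres of noncommutative crepant resolutions are Kawamata log terminal: remarks on a paper of Stafford and Van den Bergh}, arXiv:2302.08376.

\bibitem[Ko]{Ko} S. J. Kov\'acs, {\it A characterization of rational singularities}, Duke Math. J. 102 (2000).

\bibitem[Le]{Le} G. J. Leuschke, {\it Non-commutative crepant resolutions: scenes from categorical geometry}, in: Progress in Commutative Algebra 1, de Gruyter, 2012; arXiv:1103.5380.

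\bibitem[LT]{LT} J. Lipman and B. Teissier, {\it Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals}, Michigan Math. J. 28 (1981).

\bibitem[RT]{RT} C. M. Ringel and H. Tachikawa, {\it QF-3 rings}, J. Reine Angew. Math. 272 (1975).

\bibitem[Ro]{Ro} L. H. Rowen, {\it Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem[SV]{SV} J. T. Stafford and M. Van den Bergh, {\it Noncommutative resolutions and rational singularities}, Michigan Math. J. 57 (2008).

\bibitem[St]{St} J. Stallings, {\it Centerless groups: an algebraic formulation of Gottlieb's theorem}, Topology 4 (1965).

\bibitem[vdB]{vdB} M. Van den Bergh, {\it Non-commutative crepant resolutions}, in: The Legacy of Niels Henrik Abel, Springer, 2004.

\end{thebibliography}

\end{document}
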